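# Scaling limits with jumps for general Crump–Mode–Jagers processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a functional limit theorem for nearly critical Crump–Mode–Jagers (CMJ) processes with immigration, with arbitrary reproduction point processes, random characteristics and finitely many weakly coupled types. The offspring numbers satisfy the classical Galton–Watson scaling condition, and the ages at childbearing satisfy a first-moment condition. Uniformly in time, the population equals a process that converges to a continuous-state branching process with immigration (CBI process), plus an explicit short transient after each large family. For the homogeneous model of Xu, this removes the extra moment conditions and allows limits with jumps. When there are jumps, $J_1$ convergence holds if and only if the limiting lifetime is exponential, and $M_1$ convergence holds if and only if a renewal function is nondecreasing.

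## 1. Introduction

### Previous results

For Galton–Watson processes, convergence of the offspring random walk and of the immigration implies Skorokhod convergence to a CBI process, provided the limit does not explode (Grimvall [3], Li [7], Caballero, Pérez Garmendia and Uribe Bravo [2]). For CMJ processes, the best results I know are the following.

* Sagitov [9] proved convergence of finite-dimensional distributions of critical CMJ processes to stable continuous-state branching processes. In [10] he treats general population counts in discrete time, in the same sense.
* Lambert, Simatos and Zwart [6] proved functional convergence to Feller's diffusion for subcritical binary processes with constant birth rate.
* Xu [13, Theorem 4.5] allows litters, immigration and supercriticality, still with constant birth rate. His Condition 4.3 requires lifetimes dominated by a law with a finite moment of order $2\alpha>2$, together with moment and tail bounds on litters and immigrant batches. These bounds force the limit to be continuous (Remark 5). His Condition 4.4 prescribes the lifetime law of the ancestors.
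* Xu [14] extended this diffusion approximation to weakly coupled types, random age-dependent birth rates and characteristics. His approach uses a Hawkes representation and moments of order greater than two.
* Horst and Xu [4] obtained limits with jumps for marked Hawkes processes with exponential kernel, which is a Markovian case.

### What is new

1. Theorems 1 and 2 give a pathwise limit theorem for **arbitrary** reproduction point processes. No birth intensity is needed, and the number of children, their birth times and the characteristic may be dependent. The limit may have jumps, and even infinite mean.
2. For a fixed critical nonlattice life law, functional convergence to Feller's diffusion needs only the three moments that appear in the limit: the offspring variance, the mean age at childbearing and the mean lifetime.
3. In the model of [13], all of Condition 4.3 is replaced by uniform integrability of the squared lifetimes, and general ancestors are allowed (Theorem 3). We also correct a constant in [13].
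4. With jumps, the $J_1$ conclusion of [13] is in general false. Theorem 4 determines when $J_1$ and $M_1$ convergence hold. It also gives the limit of the maximum, which can exceed the maximum of the limit.

The proof uses the number of scheduled births, which is the "coming generation" of Nerman [8]. This number is a time-changed random walk, as in the discrete Lamperti representation of [2]. Little's law identifies the time change. A uniform law of large numbers and a one-sided version of Wiener's Tauberian argument then recover the population from it.

## 2. Model and results

All objects depend on $n$, usually without mention. Mass is scaled by $n$ and time by $\gamma=\gamma_n$. As in [13], we assume $\gamma\to\infty$ and $\gamma=O(n)$.

Functions and measures on $[0,\infty)$ are extended by zero to $(-\infty,0)$. We write $|\cdot|$ for the $\ell^1$ norm and $\mathbf e_i$ for the unit vectors. Products and convolutions of vectors are coordinatewise. "W.h.p." means with probability tending to one.

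### 2.1 The general model

There are $d$ types. The *life* of an individual of type $i$ is a pair $(\xi,\chi)$ with law $P_i$. Here $\xi=(\xi^1,\dots,\xi^d)$, where the finite point measure $\xi^j$ on $(0,\infty)$ records the ages at which children of type $j$ are born. The characteristic $\chi$ is a real càdlàg function of age. The choice $\chi=1_{[0,L)}$, with $L$ the lifetime, counts living individuals. Put
$$N=\xi([0,\infty)),\qquad |\xi|=\sum_j\xi^j,\qquad \chi^*(t)=\sup_{s\ge t}|\chi(s)|.$$

The *input* $(\xi_0,\chi_0,I)$ is independent of the lives and consists of:

* a vector $\xi_0$ of finite point measures on $[0,\infty)$, with total mass $N_0$, recording the births scheduled by the ancestors;
* a càdlàg function $\chi_0$ with values in $\mathbb R^d$, the ancestors' own contribution to the count;
* the vector $I(t)$ of numbers of immigrants arriving in $(0,t]$, who are treated as newborn.

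Newborn ancestors correspond to $\xi_0=N_0\delta_0$ and $\chi_0=0$.

We number the individuals in order of birth. Keep a list that initially holds the atoms of $\xi_0$ and all immigrants. At step $k$, remove an earliest entry, using a fixed rule for ties. This is individual $k$, with birth time $\tau_k$ and type $\iota_k$. It receives the first unused life $(\xi_k,\chi_k)$ from an i.i.d. sequence with law $P_{\iota_k}$, called the *stack* of that type. Its children are then added to the list. If the list is empty, put $\tau_k=\infty$ and $\iota_k=1$. Finite offspring means ensure that $\tau_k\to\infty$ [5, Chapter 6].

Let $B_i=\sum_{k:\iota_k=i,\,\tau_k<\infty}\delta_{\tau_k}$ and $\beta(t)=\#\{k:\tau_k\le t\}$. The CMJ process is
$$Z_i(t)=\chi_0^i(t)+\sum_{k:\iota_k=i}\chi_k(t-\tau_k).$$
With $S_k=\sum_{l=1}^k(N_l-\mathbf e_{\iota_l})$, the vector of scheduled births is
$$Q(t):=\xi_0((t,\infty))+\sum_{k=1}^{\beta(t)}\xi_k((t-\tau_k,\infty))=N_0+I(t)+S_{\beta(t)}.\tag{1}$$

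We use the following assumptions.

**(A1) Offspring numbers.** For $\theta\in[0,\infty)^d$,
$$\Psi_{n,i}(\theta):=n\gamma\log E_i\,e^{-\langle\theta,N-\mathbf e_i\rangle/n}\to\Psi_i(\theta),$$
where $\Psi_i$ is finite and continuous. This is the usual convergence of the offspring walks to Lévy processes.

**(A2) Ages.** The measures $\mu_n^{ij}=E_i\xi^j$ satisfy $\mu_n^{ij}\to\delta_{ij}\mu_i$ weakly and $\int t\,\mu_n^{ij}(dt)\to\delta_{ij}a_i$. Here $\mu_i$ is a probability measure with mean $a_i\in(0,\infty)$.

For $\theta\in(0,\infty)^d$, let $v_t(\theta)$ solve $\partial_tv^i=-\Psi_i(v)/a_i$ with $v_0=\theta$. Each $\Psi_i$ is convex, so it is locally Lipschitz on $(0,\infty)^d$ and bounded below by an affine function. Also $\Psi_i(\theta)\le\Psi_i(\theta_i\mathbf e_i)\le\theta_i\Psi_i(\mathbf e_i)$ when $\theta_i\le1$. The solution is therefore unique and global, and stays in $(0,\infty)^d$.

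**(A3) No explosion.** For each $T$, $\sup_{t\le T}|v_t(\theta)|\to0$ as $\theta\to0$. This is automatic if $\Psi$ is Lipschitz near $0$.

**(A4) Input.** We have $(x_n,Y_n):=(N_0/n,\,I(\gamma\,\cdot)/n)\Rightarrow(x,Y)$, with the $J_1$ topology on the second coordinate, and $Y$ has no fixed jump times. For each $h>0$,
$$|\xi_0|((h\gamma,\infty))+\sup_{t\ge h\gamma}|\chi_0(t)|=o_P(n).$$

**(A5) Characteristics.** Each $\mu_i$ is nonlattice. Under $P_i$, the variables $\chi^*(0)^2$ are uniformly integrable in $n$, and $\int_0^\infty E_i\chi(t)\,dt\to a_i\kappa_i$ for some $\kappa_i$. Moreover, with $\mathrm{TV}$ denoting total variation,
$$\sup_nE_i\,\mathrm{TV}_{[0,K]}\chi<\infty\ \text{ for all }K,\qquad \lim_{K\to\infty}\limsup_n\int_K^\infty E_i\chi^*(t)\,dt=0.\tag{2}$$
For $\chi=1_{[0,L)}$, the conditions on $\chi$ hold if the lifetimes are uniformly integrable with convergent means.

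**Theorem 1.** *Under (A1)–(A4), $Q_n:=Q(\gamma\,\cdot)/n\Rightarrow X$ in $J_1$, jointly with $B_i([0,\gamma\,\cdot])/(n\gamma)\Rightarrow a_i^{-1}\int_0^\cdot X_i(s)\,ds$. The law of $X$ is determined by $X(0)=x$ and*
$$E\big[e^{-\langle\theta,X(t)\rangle}\,\big|\,Y,(X(r))_{r\le s}\big]=\exp\Big(-\langle v_{t-s}(\theta),X(s)\rangle-\int_{(s,t]}\langle v_{t-r}(\theta),dY(r)\rangle\Big).\tag{3}$$

Suppose $Y$ is a subordinator with exponent $\Phi$, independent of $x$. Integrating out $Y$ then shows that $X$ is the CBI process with branching mechanism $(\Psi_i/a_i)_i$ and immigration mechanism $\Phi$.

To describe $Z$, let $\pi_i$ be $\mu_n^{ii}$ normalized to have mass one. Put
$$U_i=\sum_{k\ge0}\pi_i^{*k},\qquad u_{n,i}=(E_i\chi)*U_i,\qquad u_n=(u_{n,i})_i.$$
Fix $T$ and $\varepsilon\in(0,1)$. The set $\mathcal E_\varepsilon$ of *large events* $(\tau_e,\xi_e)$ consists of:

* the initial event $e=0$, with $\tau_0=0$ and measure $\xi_0$;
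* the pairs $(\tau_k,\xi_k)$ with $k\geq 1$, $\tau_k\le\gamma T$ and $|N_k|>\varepsilon n$;
* the pairs $(t,\Delta I(t)\delta_0)$ with $t\le\gamma T$ and $|\Delta I(t)|>\varepsilon n$.

Let $N_e$ be the total mass of $\xi_e$. The *transient* of the event $e$ is
$$\Gamma_e(t)=(u_n*\xi_e)(t-\tau_e)-\kappa N_e1_{\{t\ge\tau_e\}}+\chi_0(t)1_{\{e=0\}}.$$
We call a family of random variables $R_{n,\varepsilon}$ *negligible* if
$$\lim_{\varepsilon\to0}\limsup_nP(|R_{n,\varepsilon}|>\delta n)=0\quad\text{for all }\delta>0.$$

**Theorem 2.** *Under (A1)–(A5),*
$$\sup_{t\le\gamma T}\Big|Z(t)-\kappa Q(t)-\sum_{e\in\mathcal E_\varepsilon}\Gamma_e(t)\Big|\quad\text{is negligible.}\tag{4}$$
*Moreover, $Z_n:=Z(\gamma\,\cdot)/n$ has the following properties.*

*(a) $Z_n\to\kappa X$ in finite-dimensional distributions on $(0,\infty)$.*

*(b) If $X$ is a.s. continuous, then $\sup_{[h,T]}|Z_n-\kappa Q_n|\to0$ in probability for $0<h<T$, so $Z_n\Rightarrow\kappa X$ in $D[h,T]$. If also $\sup_t|\Gamma_0(t)|=o_P(n)$, one may take $h=0$.*

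**Example.** Take one type, a fixed nonlattice life law and $n$ newborn ancestors. Assume only
$$EN=1,\qquad s^2=\operatorname{Var}N<\infty,\qquad a=E\int t\,\xi(dt)<\infty,\qquad EL<\infty.$$
Then the number alive at time $nt$, divided by $n$, converges in every $D[h,T]$ to $(EL/a)X$. Here $X(0)=1$ and $dX=\sqrt{s^2X/a}\,dW$, with $W$ a Brownian motion.

### 2.2 The model of Xu

In [13] there is one type, and $Z$ counts living individuals. An individual has a lifetime $L$ with law $\Lambda_n$ and tail $\bar\Lambda_n$. While alive, it produces litters at rate $\lambda_n$. Litter sizes are i.i.d., at least one, with generating function $g_n$. Immigrant batches arrive at rate $\zeta_n$ and have generating function $h_n$.

The following is Condition 4.1 of [13], together with convergence of $\zeta_n$.

**(H)** We have $\gamma/n\to\gamma_*\in[0,\infty)$ and $\zeta_n\to\zeta$. The numbers $\lambda_n$, $\eta_n=EL$ and $\sigma_n=EL^2/2$ converge to $\lambda,\eta,\sigma>0$, and $\gamma(1-\lambda_n\eta_n)\to b$. The functions
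$$\phi_n(z)=n\gamma\big[g_n(1-z/n)-(1-z/n)\big],\qquad\psi_n(z)=\gamma\big[1-h_n(1-z/n)\big]$$
converge locally uniformly to $\phi$ and $\psi$. The $\phi_n$ are uniformly Lipschitz on bounded intervals.

In particular $\lambda\eta=1$. There are $z_n$ ancestors, with $z_n/n\Rightarrow z_*$. Their residual lifetimes are i.i.d. copies of a variable $L^0$, independent of $z_n$. We assume that $L^0$ is uniformly integrable in $n$ and that $EL^0\to\eta_0$. The ancestors are *in equilibrium* if
$$\sup_t|P(L^0>t)-F_n(t)|\to0,\qquad\text{where } F_n(t)=\eta_n^{-1}\int_t^\infty\bar\Lambda_n(s)\,ds.$$

**Theorem 3.** *Assume (H) and that $L^2$ is uniformly integrable in $n$. Put*
$$\kappa=\eta^2/\sigma,\qquad\Psi(\theta)=b\theta+\phi(\theta)+\gamma_*\sigma\lambda^2\theta^2.$$
*Let $\mathcal Z$ be the CBI process with branching mechanism $\lambda\Psi(\kappa\,\cdot)$, immigration mechanism $\zeta\psi(\kappa\,\cdot)$ and initial value $\eta\eta_0z_*/\sigma$.*

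*Then $Z_n\to\mathcal Z$ in finite-dimensional distributions on $(0,\infty)$. If $\mathcal Z$ is a.s. continuous, the convergence holds in $D[h,T]$ for $0<h<T$. For ancestors in equilibrium, $\mathcal Z(0)=z_*$ and one may take $h=0$.*

**Theorem 4.** *In Theorem 3, let the ancestors be in equilibrium, and let $\Lambda_n\Rightarrow\Lambda$ with $\Lambda(\{0\})=0$. Let $u$ be the locally bounded solution of*
$$u(t)=\bar\Lambda(t)+\eta^{-1}\int_0^tu(t-s)\bar\Lambda(s)\,ds,$$
*so that $u(0)=1$ and $u(\infty)=\kappa$. Put $u^*=\sup u$.*

*(a) With the convention $\mathcal Z(0-)=\mathcal Z(0)$,*
$$\sup_{t\le T}Z_n(t)\Rightarrow\sup_{t\le T}\Big(\mathcal Z(t-)+\frac{u^*}{\kappa}\Delta\mathcal Z(t)\Big).$$

*(b) Suppose $\mathcal Z$ is not a.s. continuous. Then $Z_n\Rightarrow\mathcal Z$ in $M_1$ on every $[0,T]$ if and only if $u$ is nondecreasing. The convergence holds in $J_1$ if and only if $\Lambda$ is exponential.*

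For the lifetime density $te^{-t}$, one finds $u(t)=\frac43-\frac13e^{-3t/2}$. So $M_1$ convergence holds and $J_1$ convergence fails. For the constant lifetime $1$, one has $u(t)=e^t$ on $[0,1)$, $u^*=e$ and $\kappa=2$. Both modes of convergence fail, and each jump is overshot by the factor $e/2$.

**Remark 5 (comparison with [13]).**

(i) Condition 4.3(2) of [13] makes $L^2$ uniformly integrable. The ancestors' law in Condition 4.4 has a density bounded by $(1+o(1))\bar\Lambda_n/\eta_n$, so it is uniformly integrable and in equilibrium.

Let $p^{(n)}$ and $q^{(n)}$ be the laws of litter and batch sizes. Condition 4.3(1) includes $\lim_{r\to\infty}\limsup_n\gamma\sum_{k\ge r}kp_k^{(n)}=0$ and $\sup_n\sum_k k^\alpha q_k^{(n)}<\infty$. Hence, for all $\varepsilon>0$,
$$n\gamma\sum_{k>\varepsilon n}p_k^{(n)}\to0,\qquad\gamma\sum_{k>\varepsilon n}q_k^{(n)}\to0.$$
Both Lévy measures therefore vanish. The setting of [13, Theorem 4.5] thus lies within the continuous case of Theorem 3.

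(ii) Our limit solves equation (4.8) of [13] with $\eta/\sigma$ replaced by $\eta^2/\sigma$ in every term except the drift proportional to $Z$. The two equations agree when $\eta=1$. The change is needed. For the birth–death process with both rates equal to $\lambda$ and $\gamma=n$, the limit has variance rate $2\lambda\mathcal Z$, whereas (4.8) gives $2\lambda^3\mathcal Z$.

(iii) Uniform integrability of $L^2$ cannot simply be dropped. Mixing an atom of mass $n^{-6}$ at $n^3$ into $\Lambda_n$ preserves (H) and increases $\sigma$ by $1/2$. Yet w.h.p. it changes none of the $O_P(n^2)$ lives that begin before time $\gamma T$.

## 3. Basic estimates

Fix $T,A<\infty$ and put $k_n=\lfloor An\gamma\rfloor$. Let $\mathcal G_k$ be generated by the input and the lives of individuals $1,\dots,k$. Then $(\tau_k,\iota_k)$ is $\mathcal G_{k-1}$-measurable, and given $\mathcal G_{k-1}$ the $k$-th life has law $P_{\iota_k}$. Since $\{\beta(t)\le k\}=\{\tau_{k+1}>t\}$, each $\beta(t)$ is a $(\mathcal G_k)$-stopping time. This remains true when $t$ is $\mathcal G_0$-measurable.

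Put $w=(|N|-1)/n$. By (A1), for $r>0$,
$$n\gamma E_i(1-e^{-rw})^2\to\Psi_i(2r\mathbf 1)-2\Psi_i(r\mathbf 1).$$
Taking $r=1$ and using $\gamma=O(n)$ gives the first estimate below. Letting $r\to0$ gives the second:
$$E_i[|N|^2\wedge n^2]=O(n/\gamma),\qquad\lim_{R\to\infty}\limsup_nn\gamma P_i(|N|>Rn)=0.\tag{5}$$
In particular, $P_i(|N|>\varepsilon n)=O(1/(n\gamma))$ for fixed $\varepsilon\in(0,1]$. Next use (A1) with $\theta=\mathbf e_j$, and the bound $|e^{-y}-1+y|\le y^2$ for $|y|\le1$. For fixed $\varepsilon\in(0,1]$ this gives
$$E_i[N;|N|\le\varepsilon n]=\mathbf e_i+O(1/\gamma),\qquad E_i[|N|;|N|>\varepsilon n]\to0.\tag{6}$$
The second statement follows from the first because $E_i|N|\to1$ by (A2). Assumption (A2) also gives
$$\lim_{K\to\infty}\limsup_n\int_{(K,\infty)}(1+t)\,\mu_n^{ij}(dt)=0.\tag{7}$$

**Lemma 6.** *(a) Let $f$ be a function of a life with $|f|\le K|N|$, and let $f_l$ be its value for individual $l$. Then*
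$$\max_{k\le k_n}\Big|\sum_{l=1}^k\big(f_l-E_{\iota_l}[f;|N|\le n]\big)\Big|=O_P(n).$$
*In particular, $\max_{k\le k_n}|S_k|=O_P(n)$.*

*(b) For $\delta>0$, all sufficiently small $r$, and every finite $(\mathcal G_k)$-stopping time $\nu$,*
$$P\Big(\max_{l\le rn\gamma}|S_{\nu+l}-S_\nu|>\delta n\Big)\le Cr(1+\delta^{-2}).$$

*Proof.* By (5), the number of $l\le k_n$ with $|N_l|>n$ is tight, and $\max_{l\le k_n}|N_l|=O_P(n)$. Replacing $f_l$ by $f_l1_{\{|N_l|\le n\}}$ leaves a martingale with variance $O(k_nn/\gamma)=O(n^2)$. Doob's inequality and (6) give (a).

In (b), a step with $|N_l|>n$ occurs with probability at most $Cr$. The truncated steps have total drift at most $Crn$, by (6), and a martingale part with variance at most $Crn^2$. Doob's inequality applies again. ∎

**Lemma 7.** *(a) $\sup_{t\le\gamma T}\#\{k\le k_n:\tau_k\in[t-1,t]\}=O_P(n)$.*

*(b) Uniformly over $t\le\gamma T$ with $\beta(t)\le k_n$,*
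$$\int_0^tQ_j(s)\,ds=a_jB_j([0,t])+o_P(n\gamma).$$

*Proof.* (a) By (A2), there are $h>0$ and $q<1$ such that $E_i|\xi|([0,h])\le q$ for all $i$ and all large $n$. Let $m+1,\dots,l$ be those of the first $k_n$ individuals that are born in $[t-h,t]$. Each of them either was on the list after step $m$, or is a child born at age at most $h$ to one of $m+1,\dots,l$. Hence
$$l-m\le|N_0|+|I(\gamma T)|+|S_m|+\sum_{k=m+1}^l|\xi_k|([0,h])\le q(l-m)+O_P(n).$$
By Lemma 6(a), the $O_P(n)$ term is uniform in $m$ and $l$. Now cover $[t-1,t]$ by finitely many intervals of length $h$.

(b) By (1),
$$\int_0^tQ_j(s)\,ds=\int_0^t\xi_0^j((s,\infty))\,ds+\sum_{k=1}^{\beta(t)}\int\big(r\wedge(t-\tau_k)\big)\,\xi_k^j(dr).$$
The first term is $o_P(n\gamma)$ by (A4). Put $f=\int(r\wedge K)\,\xi^j(dr)$. The second term lies between
$$\sum_{k=1}^{\beta(t-K)}f_k\qquad\text{and}\qquad\sum_{k=1}^{\beta(t)}f_k+\sum_{k=1}^{k_n}\int_{(K,\infty)}r\,\xi_k^j(dr).$$
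By (a), $\beta(t)-\beta(t-K)=O_P(n)$. By Lemma 6(a), (6) and (A2), both sums of the $f_k$ equal
$$B_j([0,t])\int(r\wedge K)\,\mu_j(dr)+o_P(n\gamma),$$
uniformly in $t$. By (7), the mean of the remaining sum, divided by $n\gamma$, vanishes as $n\to\infty$ and then $K\to\infty$. ∎

## 4. Proof of Theorem 1

Put $V_n(t)=S_{\beta(\gamma t)}/n$ and $C_{n,i}(t)=B_i([0,\gamma t])/(n\gamma)$. Then $Q_n=x_n+Y_n+V_n$.

**Localization.** Let $\rho=T\wedge\inf\{t:|Q_n(t)|>R\}$ and $A=1+RT/\min_i a_i$. The path of $Q$ on $[0,\tau_{k+1})$ is $\mathcal G_k$-measurable, so $\beta(\gamma\rho)$ is a stopping time.

We claim that $\beta(\gamma\rho)\le k_n$ w.h.p. Otherwise $\tau:=\tau_{k_n+1}\le\gamma\rho$. Lemma 7(b) then gives $\beta(\tau-)\le(A-1+o_P(1))n\gamma$, while Lemma 7(a) gives $k_n-\beta(\tau-)=O_P(n)$. W.h.p. these two bounds are incompatible.

**A martingale.** Fix $\theta\in(0,\infty)^d$ and let $w(s)=v_{T-s}(\theta)$, so that $w_i'=\Psi_i(w)/a_i$. Define
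$$\mathcal M_0=\exp\Big(-\langle w(0),x_n\rangle-\int_{(0,T]}\langle w,dY_n\rangle\Big),$$
$$\mathcal M_k=\mathcal M_0\prod_{\substack{1\le l\le k\wedge k_n\\ \tau_l\le\gamma T}}\exp\Big(-\frac{\langle w(\tau_l/\gamma),N_l-\mathbf e_{\iota_l}\rangle}{n}-\frac{\Psi_{n,\iota_l}(w(\tau_l/\gamma))}{n\gamma}\Big).$$
This is a $(\mathcal G_k)$-martingale. By convexity, $\Psi_{n,i}\to\Psi_i$ locally uniformly on $(0,\infty)^d$. Therefore
$$E\mathcal M_{k_n}^2\le\exp\Big(A\max_{i,s}\big|\Psi_{n,i}(2w(s))-2\Psi_{n,i}(w(s))\big|\Big)=O(1).$$
Put
$$G_n(t)=\exp\Big(-\langle w(t),Q_n(t)\rangle-\int_{(t,T]}\langle w,dY_n\rangle\Big)\in(0,1].$$
On $\{\beta(\gamma\rho)\le k_n\}$, integration by parts gives, for $t\le\rho$,
$$\log\frac{\mathcal M_{\beta(\gamma t)}}{G_n(t)}=\sum_i\Big(\int_0^t\frac{\Psi_i(w)}{a_i}Q_{n,i}\,ds-\int_{[0,t]}\Psi_{n,i}(w)\,dC_{n,i}\Big).$$
The function $\Psi_i\circ w$ is Lipschitz. By Lemma 7(b) and a second integration by parts, the right side is $o_P(1)$ uniformly in $t\le\rho$. Together with the $L^2$ bound, this yields
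$$\mathcal M_{\beta(\gamma(t\wedge\rho))}-G_n(t\wedge\rho)\to0\quad\text{in }L^1,\qquad t\le T.\tag{8}$$

**Compact containment.** Given $\delta>0$, use (A3) and (A4) to choose $\theta$ with $\liminf_nE\mathcal M_0\ge1-\delta$. Let $c=\min_{i,s}w_i(s)>0$. Optional stopping and (8) give
$$1-\delta\le\liminf_nEG_n(\rho)\le1-(1-e^{-cR})\limsup_nP\Big(\sup_{t\le T}|Q_n(t)|>R\Big).$$
Letting $R\to\infty$ and then $\delta\to0$ shows that $\sup_{t\le T}|Q_n(t)|$ is tight. The localization step and Lemma 7(a) now give, for every $T$,
$$\beta(\gamma T)=O_P(n\gamma),\qquad D_n:=\frac1n\sup_{t\le\gamma T}\sum_iB_i([t-1,t])=O_P(1).\tag{9}$$

**Tightness.** Let $s_n\le T$ be either a finitely valued stopping time of $(\mathcal G_{\beta(\gamma t)})_t$ or a $\mathcal G_0$-measurable time. In both cases $\beta(\gamma s_n)$ is a $(\mathcal G_k)$-stopping time. For $h\le1$, and with $D_n$ defined for the horizon $T+1$, at most $nD_n(\gamma h+1)$ births occur in $(\gamma s_n,\gamma(s_n+h)]$. Lemma 6(b) therefore gives
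$$\lim_{h\to0}\limsup_n\sup_{s_n}P\Big(\sup_{r\le h}|V_n(s_n+r)-V_n(s_n)|>\delta\Big)=0.\tag{10}$$
In the same way, $V_n(0)=o_P(1)$. By Aldous's criterion [1, Theorem 16.10], $(V_n)$ is tight.

Let $(x,Y,V)$ be a subsequential limit in the product topology. By (10), $V$ has no fixed jump times. Choose $\varepsilon$ such that $Y$ a.s. has no jump of size exactly $\varepsilon$. The time $t_n$ of the $j$-th jump of $Y_n$ larger than $\varepsilon$ is $\mathcal G_0$-measurable, and it converges jointly to the corresponding jump time of $Y$. Applying (10) with $s_n=(t_n-h/2)^+\wedge T$ shows that $V$ and $Y$ a.s. have no common jumps. Addition is $J_1$-continuous at such pairs. Hence $Q_n\Rightarrow X:=x+Y+V$ along the subsequence, with $X(0)=x$.

**Identification.** Let $H_n$ be a fixed bounded continuous function of $Y_n$ and of finitely many values $Q_n(r)$ with $r\le s$. Use optional stopping and (8), and then let $R\to\infty$. This gives
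$$E\big[H_n\,(G_n(T)-G_n(s))\big]\to0.$$
In the limit we obtain (3) with $t=T$. Since $T$ is arbitrary and (3) determines the law, the whole sequence converges. The statement about $B_i$ follows from Lemma 7(b) and (9). ∎

## 5. A uniform law of large numbers

By (9), the event
$$\Omega_n=\{\beta(\gamma T)\le k_n,\ D_n\le M\}$$
has probability arbitrarily close to one, for all large $n$, when $A$ and $M$ are large. It therefore suffices to work on $\Omega_n$ with $A$ and $M\geq 1$ fixed. Constants may depend on $A$ and $M$.

**Lemma 8.** *Let $W_1,W_2,\dots$ be i.i.d. with $|W_1|\le\varepsilon n$ and $EW_1^2\le cn/\gamma$. For $1\le m\le k_n$,*
$$E\max_{\substack{0\le j<l\le k_n\\ l-j\le m}}\Big|\sum_{k=j+1}^l(W_k-EW_k)\Big|^4\le C(A,c)\,n^4\Big(\varepsilon^2+\frac m{n\gamma}\Big).$$

*Proof.* We may take $m$ to be an integer. Cover the indices by at most $2k_n/m$ consecutive blocks of length $m$. Each window meets at most two blocks. So the maximum is at most three times the largest centered partial sum within a block. By Doob's inequality, the fourth moment of the largest such sum in a given block is at most
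$$C\big(mEW_1^4+m^2(EW_1^2)^2\big)\le C\big(m\varepsilon^2n^3/\gamma+m^2n^2/\gamma^2\big).$$
Sum over the blocks. ∎

**Lemma 9.** *Fix a type $i$. Let $g$ be a characteristic that satisfies (2), and put $G=g^*(0)$. Suppose $E_iG^2=O(n/\gamma)$ and $G\le\varepsilon_nn$, where $\varepsilon_n\to0$. Then*
$$\sup_{t\le\gamma T}\Big|\sum_{k:\iota_k=i}g_k(t-\tau_k)-(E_ig)*B_i(t)\Big|=o_P(n).$$

*Proof.* In this proof, number the individuals of type $i$ by their position in the stack. The $g_k$ are then i.i.d., and the $\tau_k$ are nondecreasing. Given $\delta>0$, choose $K\ge2$ such that $\int_{K/2}^\infty Eg^*\le\delta$ for all large $n$.

*Ages at most $K$.* Partition $[0,K]$ according to the value of $\lfloor\delta^{-1}E\,\mathrm{TV}_{[0,t]}g\rfloor$. This gives intervals $J$, possibly singletons, whose number is bounded in $n$. Each satisfies $E[\sup_Jg-\inf_Jg]\le\delta$.

On $\Omega_n$, at most $(K+1)Mn$ indices $k$ have $t-\tau_k\in[0,K]$. Those with $t-\tau_k\in J$ are consecutive, and they satisfy
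$$\inf_Jg_k-E\inf_Jg-\delta\ \le\ (g_k-Eg)(t-\tau_k)\ \le\ \sup_Jg_k-E\sup_Jg+\delta.$$
Apply Lemma 8 to $\sup_Jg_k$ and to $\inf_Jg_k$. It follows that these ages contribute at most $\delta'(K+1)Mn+o_P(n)$, uniformly in $t$, if the partition is built with $\delta'$ in place of $\delta$. Since $\delta'>0$ is arbitrary for fixed $K$, their contribution is $o_P(n)$.

*Ages greater than $K$.* On $\Omega_n$, these ages contribute at most $Mn\int_{K-1}^\infty Eg^*\le M\delta n$ to $|Eg|*B_i(t)$. It remains to bound the random sum.

Let $l=B_i([0,t])$. For $k\le l$ we have $l-k\le Mn(t-\tau_k+1)$ on $\Omega_n$. Thus
$$\sum_{k:\,t-\tau_k>K}|g_k(t-\tau_k)|\le H(l):=\sum_{k=1}^{k_n}y_k(l),$$
where
$$y_k(l)=1_{\{l\ge k\}}\,g_k^*\Big(K\vee\Big(\frac{l-k}{Mn}-1\Big)\Big).$$
The birth times have disappeared from this bound. The processes $y_k$ on $\{0,\dots,k_n\}$ are independent. Each starts at $0$, takes values in $[0,G_k]$ and has total variation at most $2G_k$. Also
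$$EH(l)\le\big(1+Mn(K+1)\big)Eg^*(K)+Mn\int_K^\infty Eg^*\le C\delta n,$$
with $C$ independent of $K$ and $\delta$. It therefore suffices to show that
$$d_n:=n^{-1}E\max_l|H(l)-EH(l)|\to0.$$

By symmetrization [11, §2.3], $nd_n\le2E\max_l|\sum_ks_ky_k(l)|$, where the $s_k$ are independent random signs. We use Dudley's bound [11, Corollary 2.2.8]. It states that if a finite Euclidean set contains $0$, lies in the ball of radius $\varrho$ about $0$, and has covering numbers $\mathcal N(r)$, then
$$E\max_y\Big|\sum_ks_ky_k\Big|\le C\int_0^\varrho\sqrt{\log\mathcal N(r)}\,dr.$$

Condition on the lives, and put $V=\sum_{k\le k_n}G_k^2$. The function $\Xi(l)=\sum_kG_k\,\mathrm{TV}_{[0,l]}y_k$ is nondecreasing with values in $[0,2V]$, and
$$\sum_k\big(y_k(l)-y_k(l')\big)^2\le|\Xi(l)-\Xi(l')|.$$
Hence $\mathcal N(r)\le1+2V/r^2$. We may take $\varrho^2=\varepsilon_nn\max_lH(l)$. Since $\log(1+x)\le\sqrt x$, Dudley's integral is at most
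$$CV^{1/4}\varrho^{1/2}=C\big(V\varepsilon_nn\max_lH(l)\big)^{1/4}.$$
Now $EV=O(n^2)$ and $E\max_lH(l)\le n(C+d_n)$. Hölder's inequality gives $d_n\le C\varepsilon_n^{1/4}(1+d_n)^{1/4}$. Since $d_n$ is finite, $d_n\to0$. ∎

## 6. Proof of Theorem 2

### 6.1 A renewal lemma

Put $\|f\|=\sum_{k\ge0}\sup_{[k,k+1)}|f|$. For $t\le\gamma T$,
$$|f*B_i(t)|\le nD_n\|f\|.\tag{11}$$
Fix a type and omit its index. Let $f=E\chi$, and let $F(t)=\pi((t,\infty))$ for $t\ge0$. Then
$$u_n=f+u_n*\pi,\qquad F*U=1_{[0,\infty)}.$$
For an integer $K$, put $u_n^K=u_n1_{[0,K)}+\kappa1_{[K,\infty)}$. Let $du_n^K$ be its Stieltjes measure, including the jump at $0$.

**Lemma 10.** *For large $n$, the functions $u_n$ are uniformly bounded. The measure $du_n^K$ is carried by $[0,K]$, has mass $\kappa$, and has total variation at most a constant $C_K$. Moreover,*
$$\lim_{K\to\infty}\limsup_n\Big(\|f-F*du_n^K\|+\sup_t|u_n(t)-u_n^K(t)|\Big)=0.$$

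*Proof.* Write $\hat\pi$ for the Laplace transform of $\pi$. Then
$$\sup_tU([t,t+1])\le U([0,1])\le \frac{e}{1-\hat\pi(1)}=O(1).$$
By (A5), $\|f\|=O(1)$, so $u_n$ is bounded. Its variation on $[0,K]$ is at most $U([0,K])(|f(0)|+\mathrm{TV}_{[0,K]}f)$. This proves the first two assertions.

Next we show that $\omega_{n,K}:=\sup_{t\in[K/2,K]}|u_n(t)-\kappa|$ satisfies
$$\lim_{K\to\infty}\limsup_n\omega_{n,K}=0.\tag{12}$$
By Laplace transforms, $U$ converges vaguely to the renewal measure $U_\infty$ of $\mu$. Since $\mu$ is nonlattice, Blackwell's theorem gives $U_\infty((t,t+h])\to h/a$ as $t\to\infty$, for every $h>0$. Hence $U(J)\to h/a$ as $n\to\infty$ and then $K\to\infty$, uniformly over intervals $J\subset[K/4,K]$ of length $h$.

In $u_n(t)=\int f(t-s)\,U(ds)$, split the range $t-s\in[0,R)$ into intervals of length $h$. This shows that the double upper limit in (12) is at most
$$Ch\sup_n\mathrm{TV}_{[0,R]}f+C\limsup_n\int_{R-1}^\infty E\chi^*.$$
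Letting $h\to0$ and then $R\to\infty$ proves (12).

We have $F*du_n^K=u_n^K-u_n^K*\pi$. On $[0,K)$ this equals $f$. For $t\in[K+k,K+k+1)$ it equals
$$\int\big(\kappa-u_n^K(t-s)\big)\,\pi(ds).$$
The integrand vanishes unless $s>k$. It is uniformly bounded, and its modulus is at most $\omega_{n,K}$ when $s\le K/2$. Summing over $k\geq 0$ gives
$$\|f-F*du_n^K\|\le\|f1_{[K,\infty)}\|+\omega_{n,K}\int(1+s)\,\pi(ds)+C\int_{(K/2,\infty)}(1+s)\,\pi(ds).$$
The right side vanishes in the double limit, by (2), (12) and (7). Finally, $(f-F*du_n^K)*U=u_n-u_n^K$, so $\sup|u_n-u_n^K|\le C\|f-F*du_n^K\|$. ∎

### 6.2 Large events

By (7), (A4) and a diagonal argument, we can choose $\ell=\ell_n\to\infty$ with $\ell=o(\gamma)$ such that
$$\gamma\,\mu_n^{ij}((\ell,\infty))\to0,\qquad|\xi_0|((\ell,\infty))+\sup_{t\ge\ell}|\chi_0(t)|=o_P(n).\tag{13}$$
Let $Q^\varepsilon(t)=Q(t)-\sum_{e\in\mathcal E_\varepsilon}N_e1_{\{t\ge\tau_e\}}$ for $t\ge0$, and $Q^\varepsilon(t)=0$ for $t<0$.

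**Lemma 11.** *Statements (a)–(c) hold for each fixed $\varepsilon$.*

*(a) The number of events in $\mathcal E_\varepsilon$ is tight. Also $\max_e|N_e|\le nJ_n$, where $J_n$ is tight and does not depend on $\varepsilon$.*

*(b) For fixed $t\in(0,T]$, w.h.p. the times $\tau_e$, $e\in\mathcal E_\varepsilon$, and $\gamma t$ are at mutual distances greater than $4\ell$.*

*(c) $\sum_e|\xi_e|((\ell,\infty))=o_P(n)$ and $\sum_e\sup_{t\ge\tau_e+2\ell}|\Gamma_e(t)|=o_P(n)$.*

*(d) The quantity $\sup\{|Q^\varepsilon(t)-Q^\varepsilon(s)|:t-4\ell\le s\le t\le\gamma T\}$ is negligible.*

*Proof.* Part (a) follows from (5), (9) and (A4).

(b) On $\Omega_n$, an interval of length $8\ell$ contains at most $m_n=Mn(8\ell+1)=o(n\gamma)$ births up to time $\gamma T$. Given $\mathcal G_{k-1}$, individual $k$ is large with probability at most $p_n=O(1/(n\gamma))$. So the probability that two large individuals among the first $k_n$ have indices within $m_n$ of each other is at most $k_nm_np_n^2\to0$.

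Let $s$ be a $\mathcal G_0$-measurable time. On $\Omega_n$, the individuals born within $4\ell$ of $s$, up to time $\gamma T$, are among the $m_n$ that follow the stopping time $\beta((s-4\ell)-)$. One of these is large with probability at most $m_np_n\to0$. Apply this to $0$, to $\gamma t$, and to the tight number of large immigration times. These times are themselves w.h.p. separated, by (A4).

(c) By (13),
$$E\sum_{k=1}^{k_n}|\xi_k|((\ell,\infty))=o(n).$$
With the second part of (13), this gives the first claim. By Lemma 10, $u_n$ is bounded and $\sup_{t\ge\ell}|u_n(t)-\kappa|\to0$. The second claim now follows from (a) and (13).

(d) The individuals of type $i$ born in $(s,t]$ use at most $m_n$ consecutive lives of their stack. Apply Lemma 8 to the coordinates of $N1_{\{|N|\le\varepsilon n\}}$. By (6), the drift over such a window is $O(m_n/\gamma)=o(n)$ for fixed $\varepsilon$.

The small immigrant batches contribute at most $n(\varepsilon+2w'(Y_n,4\ell/\gamma))$, where $w'$ is the Skorokhod modulus on $[0,T+1]$. This is negligible by (A4). ∎

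### 6.3 Conclusion

Choose $\varepsilon_n\to0$ such that $n\gamma P_i(\chi^*(0)>\varepsilon_nn)\to0$. This is possible by (A5) and $\gamma=O(n)$. Apply Lemma 9 to $\chi1_{\{\chi^*(0)\le\varepsilon_nn\}}$. W.h.p. the truncation affects no individual born up to time $\gamma T$. By (A5), it changes the mean by $o(1)$ in $\|\cdot\|$. Thus (11) gives, in vector notation,
$$Z=\chi_0+f*B+o_P(n)\quad\text{uniformly on }[0,\gamma T].\tag{14}$$

Next let $g^\varepsilon(t)=\xi((t,\infty))1_{\{|N|\le\varepsilon n\}}$ for $t\ge0$. By (1),
$$\sum_{k\ge1}g_k^\varepsilon(t-\tau_k)=Q^\varepsilon(t)+\sum_e\xi_e([0,t-\tau_e]).$$
By (5) and (7), Lemma 9 applies to the coordinates of $g^{\varepsilon_n}$ for *every* sequence $\varepsilon_n\to0$. By a diagonal argument, the error in Lemma 9 for $g^\varepsilon$ is therefore negligible.

For fixed $\varepsilon$, we have $\|E_ig^{\varepsilon,j}-\delta_{ij}F_i\|\to0$. Indeed, the supremum norm tends to zero by (6) and (A2), and the tails are uniformly small by (7). Using (11), we obtain
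$$F*B(t)=Q^\varepsilon(t)+\sum_e\xi_e([0,t-\tau_e])+\text{negligible},\tag{15}$$
uniformly in $t\le\gamma T$.

Convolve (15) with $du_n^K$. By Lemma 11(d), $Q^\varepsilon*du_n^K-\kappa Q^\varepsilon$ is negligible for fixed $K$. Combining this with (14) and (11) gives
$$\sup_{t\le\gamma T}\Big|Z(t)-\chi_0(t)-\kappa Q^\varepsilon(t)-\sum_e(u_n^K*\xi_e)(t-\tau_e)\Big|\le nD_n\sum_i\|f_i-F_i*du_{n,i}^K\|+\text{negligible}.$$

It remains to replace $u_n^K$ by $u_n$. By Lemma 11(b), w.h.p. for every $t$ at most one event has $\tau_e\in[t-2\ell,t]$. For that event, the replacement costs at most $nJ_n\sup|u_n-u_n^K|$. For fixed $K$ and $\varepsilon$, the older events cost $o_P(n)$ in total, as in Lemma 11(c).

Let $n\to\infty$, then $\varepsilon\to0$, and then $K\to\infty$. Lemma 10 gives (4).

Part (a) of Theorem 2 follows from (4), Lemma 11(b),(c) and Theorem 1, since $X$ has no fixed jump times.

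For part (b), apply Lemma 11(b),(d) with a much smaller $\varepsilon'<\varepsilon$. Outside an event of arbitrarily small probability, every $e\in\mathcal E_\varepsilon\setminus\{0\}$ produces a jump of $Q_n$ larger than $\varepsilon/2$. If $X$ is continuous, Theorem 1 thus shows that $\mathcal E_\varepsilon=\{0\}$ w.h.p. Now use (4) and Lemma 11(c). ∎

## 7. Proofs for the model of Xu

### Proof of Theorem 3

The proposed limit does not depend on the choice of a subsequence. We may therefore assume $\Lambda_n\Rightarrow\Lambda$. By uniform integrability, $\Lambda$ has mean $\eta$ and second moment $2\sigma$. Let $W$ denote a litter size. The Lipschitz condition gives $\gamma(EW-1)=-\phi_n'(0)=O(1)$, so $E|W-1|\to0$.

*Assumptions (A2) and (A5).* We have $E\xi(dt)=\lambda_nEW\,\bar\Lambda_n(t)\,dt$. So both hold, with $\mu(dt)=\bar\Lambda(t)\,dt/\eta$, $a=\lambda\sigma$ and $\kappa=\eta/a=\eta^2/\sigma$.

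*Assumptions (A1) and (A3).* For $s=1-z/n$, we have $Es^N=Ee^{-yL}$, where
$$y=\lambda_n(1-g_n(s))=\lambda_n\Big(\frac zn-\frac{\phi_n(z)}{n\gamma}\Big).$$
Uniform integrability gives $Ee^{-yL}=1-\eta_ny+\sigma_ny^2+o(y^2)$. Hence $n\gamma(Es^N-s)\to\Psi(z)$ locally uniformly. Taking $z=n(1-e^{-\theta/n})$ proves (A1). The function $\Psi$ is Lipschitz near $0$, so (A3) holds.

*Assumption (A4).* The process $Y_n$ is compound Poisson, and its exponent converges to $\zeta\psi$. It therefore converges in $J_1$ to the corresponding subordinator. The number of children of one ancestor is uniformly integrable, because $L^0$ is and $E|W-1|\to0$. The weak law of large numbers gives
$$\xi_0([0,t])=z_n\lambda E[L^0\wedge t]+o_P(n),\qquad t\in[0,\infty].\tag{16}$$
Thus $x=\lambda\eta_0z_*$. The tail conditions in (A4) follow from Markov's inequality, since $P(L^0>h\gamma)\to0$ and $E(L^0-h\gamma)^+\to0$.

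Theorem 2 now applies. Since $a\kappa=1/\lambda$, the process $\kappa X$ is the CBI process $\mathcal Z$ of the statement.

Suppose the ancestors are in equilibrium. Then $\eta_0=\sigma/\eta$, so $\kappa N_0=z_n+o_P(n)$. The Glivenko–Cantelli theorem, which is uniform in the underlying law, and (16) with monotonicity give, uniformly in $t$,
$$\chi_0(t)=z_nF_n(t)+o_P(n),\qquad\xi_0([0,t])=\frac{z_n}{\eta_n}\int_0^tF_n(s)\,ds+o_P(n).$$
By Lemma 10, $u_n$ is uniformly approximated by the functions $u_n^K$, whose variation is bounded in $n$. We may therefore integrate the second estimate against $u_n(t-\cdot)$. Since $u_n=\bar\Lambda_n*U$ and $F_n*U=1_{[0,\infty)}$, we obtain, uniformly in $t$,
$$u_n*\xi_0(t)=\frac{z_n}{\eta_n}\int_0^t\bar\Lambda_n(s)\,ds+o_P(n)=z_n(1-F_n(t))+o_P(n).$$
Hence $\sup|\Gamma_0|=o_P(n)$, and Theorem 2(b) applies with $h=0$. ∎

### Proof of Theorem 4

**Step 1: a large family is essentially one litter.** Let $W_{\max}$ be the size of the largest litter in a life. We claim that
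$$n\gamma P(N-W_{\max}>\delta n)\to0\qquad\text{for all }\delta>0.\tag{17}$$
The proof of (5), applied to $\phi_n$, gives $E[W^2\wedge n^2]=O(n/\gamma)$. Fix $r>0$ much smaller than $\delta$. The event in (17) requires one of the following.

* The lifetime exceeds $rn$. This has probability $o(n^{-2})$.
* Two litters exceed $rn$. This has probability at most $\lambda_n^2\,EL^2\,P(W>rn)^2=O((n\gamma)^{-2})$.
* We have $L\le rn$, and the litters of size at most $rn$ total more than $\delta n$.

In the third case, given $L$, the total is compound Poisson with mean at most $\delta n/2$. Its fourth central moment is at most $C(Lr^2n^3/\gamma+L^2n^2/\gamma^2)$. So the upper limit in (17) is at most $Cr^2\delta^{-4}$. Letting $r\to0$ proves the claim.

**Step 2: the path near a large event.** By (17), (9) and Lemma 11(c), each $e\in\mathcal E_\varepsilon\setminus\{0\}$ has all but $o_P(n)$ of its births at a single time $t_e\in[\tau_e,\tau_e+\ell]$. For an immigrant batch, $t_e=\tau_e$.

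By Lemma 11(b), the windows $\mathcal W_e=[\tau_e-\ell,\tau_e+2\ell)$ are w.h.p. disjoint and contained in $(0,\gamma T)$. Put $c_e=\kappa Q(\tau_e-)$. Define $\tilde Z$ and $\tilde Q$ to equal $\kappa Q$ outside the windows, and on $\mathcal W_e$ put
$$\tilde Z(t)=c_e+N_e\,u_n(t-t_e),\qquad\tilde Q(t)=c_e+\kappa N_e1_{\{t\ge\tau_e\}}.$$
By (4), Lemma 11 and $\sup|\Gamma_0|=o_P(n)$,
$$\sup_{[0,\gamma T]}|Z-\tilde Z|\quad\text{and}\quad\sup_{[0,\gamma T]}|\kappa Q-\tilde Q|\quad\text{are negligible.}\tag{18}$$

**Step 3: convergence of the profile.** The function
$$u_n(t)-\bar\Lambda_n(t)=\eta_n^{-1}\int_0^tu_n(s)\bar\Lambda_n(t-s)\,ds$$
is the convolution of a bounded function with a function of variation at most $2$. These functions are therefore uniformly Lipschitz. Their Laplace transforms converge, so they converge locally uniformly to $u-\bar\Lambda$. Lemma 10 controls large $t$, so the convergence is uniform on $[0,\infty)$ and $u(\infty)=\kappa$.

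Consequently $u_n\to u$ at the continuity points of $u$, and uniformly if $\Lambda$ has no atoms.

If $s_n\to s\in(0,\infty)$, then $\limsup u_n(s_n)\le u(s-)$. For $s=0$ the upper limit is at most $1=u(0)$, and for $s=\infty$ the limit is $\kappa$. Continuity points are dense and $u$ is right-continuous. Hence both $\sup u_n$ and $\sup_{[0,\ell)}u_n$ tend to $u^*$.

**Step 4: the maximum.** The supremum of $\tilde Z$ on $\mathcal W_e$ is $c_e+u^*N_e+o_P(n)$, and $u^*\ge\kappa$. By Lemma 11(d), $\Delta Q(\tau_e)-N_e$ is negligible, and so are all other jumps of $Q$ in $(0,\gamma T]$. Thus (18) gives
$$\sup_{t\le T}Z_n(t)-\sup_{t\le T}\big(\kappa Q_n(t)+(u^*-\kappa)\Delta Q_n(t)\big)\to0$$
in probability, where $\Delta Q_n(0)=0$. The last supremum is a $J_1$-continuous functional at paths that are continuous at $T$. Theorem 1 now proves (a).

**Step 5: sufficiency in (b).** Suppose $u$ is nondecreasing. Since $u-\bar\Lambda$ is continuous, $\Lambda$ has no atoms. By Step 3, we may replace $u_n$ by $u$ in $\tilde Z$.

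On $\mathcal W_e$, both $\tilde Z$ and $\tilde Q$ then start at $c_e$, are nondecreasing, and end at $c_e+\kappa N_e+o_P(n)$. They agree outside the windows. Their completed graphs can thus be traversed together with space discrepancy $o_P(n)$ and time discrepancy at most $3\ell=o(\gamma)$. By (18), the $M_1$ distance between $Z_n$ and $\kappa Q_n$ tends to zero in probability.

The function $u$ is constant if and only if $1=\bar\Lambda(t)+\eta^{-1}\int_0^t\bar\Lambda(s)\,ds$ for all $t$. This holds if and only if $\Lambda$ is exponential. In that case $\kappa=1$, and $\tilde Z$ and $\tilde Q$ differ only by a time change of each window that sends $\tau_e$ to $t_e$. So the $J_1$ distance also tends to zero in probability.

**Step 6: necessity in (b).** Choose $T$ and $\varepsilon_0>0$ such that $X$ has a jump larger than $2\varepsilon_0$ in $(0,T)$ with probability $p>0$. By Theorem 1 and Lemma 11(d), for small $\varepsilon$ and large $n$ there is, with probability at least $p/2$, an event $e\ne0$ with $N_e>\varepsilon_0n$.

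Let $0<s<s'$ be continuity points of $u$. At the times $t_e-1$, $t_e+s$ and $t_e+s'$, the process $Z$ takes the values
$$c_e,\qquad c_e+N_eu(s),\qquad c_e+N_eu(s'),$$
up to negligible errors. After rescaling, these three times lie within $o(1)$ of each other.

If $u$ is not nondecreasing, choose $s<s'$ with $u(s)>u(s')\ge0$. The middle value then exceeds both others by at least $\varepsilon_0n(u(s)-u(s'))$. But $M_1$-tightness requires that, for nearby times $t_1<t_2<t_3$, the distance from $Z_n(t_2)$ to the segment between $Z_n(t_1)$ and $Z_n(t_3)$ be uniformly small in probability [12, §12.12]. So $(Z_n)$ is not $M_1$-tight, and hence not $J_1$-tight.

If $u$ is nondecreasing but not constant, choose $s<s'$ with $1\le u(s)<u(s')$. Both successive increments of $Z_n$ are then bounded below. But $J_1$-tightness requires that $|Z_n(t_2)-Z_n(t_1)|\wedge|Z_n(t_3)-Z_n(t_2)|$ be uniformly small in probability for nearby times [1, §§12–13]. So $(Z_n)$ is not $J_1$-tight. ∎
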